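\documentclass{amsart}

\title[Frobenius-Schur indicators in class two]
      {Frobenius-Schur indicators \\ in nilpotent fusion categories of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
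\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\TY}{\mathcal{TY}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\labelenumi}{\textnormal{(\alph{enumi})}}

\begin{document}

\begin{abstract}
Shimizu proved that each non-zero Frobenius-Schur indicator of a simple object of a Tambara-Yamagami category is an eighth root of unity times the square root of an explicit integer. We extend this theorem to all simple objects of all graded extensions of $\Vect_A^\omega$, where $A$ is abelian and both $\omega$ and the grading group are arbitrary. We determine exactly which roots of unity occur, and we show that the statement is false for non-abelian $A$.
\end{abstract}

\maketitle

\section{Introduction}

The classical Frobenius-Schur indicator of a representation of a finite group is the second term of a sequence $\nu_1,\nu_2,\dots$. Linchenko and Montgomery \cite{LM} carried this sequence over to semisimple Hopf algebras, and Ng and Schauenburg \cite{NS1,NS2} to pivotal categories. There $\nu_n(V)$ is the trace of a rotation on $\Hom(1,V^{\otimes n})$, so it is a sum of $n$-th roots of unity, usually of exponentially many.

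For the object $m$ of a Tambara-Yamagami category $\TY(A,\chi,\tau)$ \cite{TY}, this sum collapses. Shimizu \cite[Theorem~3.5]{Sh} proved that
\begin{equation}\label{eq:shimizu}
  \nu_{2k}(m)=\sqrt{|A[k]|}\cdot\xi,\qquad \xi\in\mu_8\cup\{0\},
\end{equation}
where $A[k]$ is the $k$-torsion subgroup and $\mu_n$ is the group of $n$-th roots of unity. Basak and Johnson \cite{BJ} then evaluated these indicators as quadratic Gauss sums and showed that they distinguish Tambara-Yamagami categories. Tucker \cite{Tu} found expressions with two terms for the near-group and Haagerup-Izumi categories known to him. For particular extensions of $\Vect_A$ by larger groups, the closely related spin selection rules were computed in \cite{LS,LSZ}.

In this paper we show that a formula like \eqref{eq:shimizu} follows from a weak condition on the fusion rules. We call a fusion category \emph{ad-abelian} if the simple summands of the objects $Y\otimes Y^*$, for $Y$ simple, are invertible and commute with each other. These are the graded extensions of the categories $\Vect_A^\omega$ with $A$ abelian. The grading group, the ranks of the components and the cocycle $\omega$ are unrestricted.

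Let $X$ be a simple object of such a category, and let $N$ be its \emph{index}, the greatest common divisor of all $j\ge1$ such that $X^{\otimes j}$ contains the unit object. Only the indicators $\nu_n(X)$ with $n=Nk$ can be non-zero. We find a subgroup $B$ of $A$ and a positive integer $s$, with $s|B|=\dim(X)^2$, such that
\begin{equation}\label{eq:main}
  \nu_{n}(X)=\sqrt{s\,|B[k]|}\cdot\xi,\qquad \xi\in\mu_{w(N,n)}\cup\{0\}.
\end{equation}
Here $w(N,n)=\lcm\bigl(w(n),\gcd(n,2N)\bigr)$, where
\[
  w(n)=\begin{cases}
    8&\text{if $4\mid n$},\\
    4&\text{if $4\nmid n$ and $n$ has a prime factor $p\equiv3\pmod 4$},\\
    2&\text{otherwise}.
  \end{cases}
\]
Thus the order of $\xi$ divides $\lcm(8,2N)$, whatever $n$ and $A$ are. For $X=m$ we have $N=2$, $B=A$ and $s=1$, and \eqref{eq:shimizu} follows. The number $w(N,n)$ is optimal for every $N\ge2$ and every multiple $n$ of $N$.

Section~\ref{sec:prelim} collects what we need about graded categories, their centers and quadratic functions.

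In Section~\ref{sec:ind}, we express all indicators of $X$ through a single quadratic function (Theorem~\ref{thm:formula}) and prove \eqref{eq:main}, together with a criterion for $\xi=0$ (Theorem~\ref{thm:main}). From \cite{Sh} we take two ideas: to compute with the twists of the center, and to bound the order of $\xi$ by using squares of Galois automorphisms. In \cite{Sh} both steps rest on the explicit associativity constraint. We use instead the description of centers by Gelaki, Naidu and Nikshych \cite{GNN} and the Galois symmetry of modular data \cite{DLN}. The latter was applied to ungraded higher Gauss sums in \cite{NSW}.

In Section~\ref{sec:optimal}, we show that every element of $\mu_{w(N,n)}$ occurs (Theorem~\ref{thm:optimal}).

One would like to have \eqref{eq:main} for every nilpotent fusion category of class two, that is, for non-abelian $A$ as well. In Section~\ref{sec:counter}, we disprove this by exhibiting an indicator equal to $3^8(2+\sqrt{-3})$ (Theorem~\ref{thm:counter}).

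\section{Preliminaries}\label{sec:prelim}

The base field is $\CC$. We put $\ZZ_N=\ZZ/N\ZZ$ and $\mu_\infty=\bigcup_n\mu_n$. The \emph{phase} of $z\in\CC^\times$ is $z/|z|$. Its square is $z/\bar z$, which lies in every cyclotomic field containing $z$.

\subsection{Fusion categories}

Our references are \cite{ENO} and \cite{GN}. We write $\Irr(\cC)$ for the set of classes of simple objects, and $Y\subset V$ if $Y$ is a direct summand of $V$. Every fusion category below has integer Frobenius-Perron dimension. It therefore has a canonical spherical structure, in which the dimension $d_V$ of $V$ is its Frobenius-Perron dimension, and $d_V^2\in\ZZ$ for simple $V$ \cite[Propositions~8.23, 8.24 and~8.27]{ENO}. We always use this structure. It is preserved by equivalences and by passage to fusion subcategories.

Gradings are faithful, so all components of a grading have the same dimension. The \emph{adjoint subcategory} $\cC_\ad$ is generated by the objects $Y\otimes Y^*$ with $Y$ simple. It is the trivial component of the universal grading, of which every grading is a quotient \cite{GN}. The category $\cC$ is nilpotent of class at most two if and only if $\cC_\ad$ is pointed.

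For a simple object $X$, the fusion subcategory $\langle X\rangle$ generated by $X$ has as simple objects the simple summands of the powers $X^{\otimes j}$, $j\ge1$. The next lemma is known; compare \cite{KSZ,Na}.

\begin{lemma}\label{lem:index}
Let $\cC=\langle X\rangle$ with $X$ simple of index $N$. Then $\cC=\bigoplus_{i\in\ZZ_N}\cC_i$ with $X\in\cC_1$ and $\cC_0=\cC_\ad$. Some power $X^{\otimes j}$ contains all simple objects of $\cC_0$.
\end{lemma}
\begin{proof}
Give degree $j\bmod N$ to a simple object $Y\subset X^{\otimes j}$. If $Y^*\subset X^{\otimes l}$, then $N\mid j+l$, so this is a well-defined grading. The universal grading group is generated by the degree of $X$, whose order divides $N$. Hence our grading is the universal one. The set of $j$ with $1\subset X^{\otimes j}$ is closed under addition, so it contains all large multiples of $N$. This gives the last claim.
\end{proof}

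\subsection{Frobenius-Schur indicators}

Let $E_V^{(n)}$ be the rotation on $\Hom(1,V^{\otimes n})$ defined in \cite{NS2}. One puts $\nu_{n,r}(V)=\Tr\bigl((E_V^{(n)})^r\bigr)$ and $\nu_n=\nu_{n,1}$. The $n$-th power of $E_V^{(n)}$ is the identity, so these numbers are algebraic integers in $\QQ(\mu_n)$. Let $\cZ=\cZ(\cC)$ be the Drinfeld center, with twist $\theta$. By \cite[Theorem~4.1]{NS1}, for every $V\in\cC$,
\begin{equation}\label{eq:NS}
  \nu_n(V)=\frac1{\dim\cC}\sum_{W\in\Irr(\cZ)}\theta_W^n\,d_W\dim\Hom_\cC(V,W).
\end{equation}

The scalars $\theta_W$ are roots of unity. Let $S$ be the unnormalized $S$-matrix of $\cZ$. The Galois symmetry \cite[Theorem~II]{DLN}, applied to the modular representation $(S/\dim\cC,\theta)$ of the center, says the following. For each automorphism $\sigma$ of $\QQ(\mu_\infty)$ there is a permutation $\hat\sigma$ of $\Irr(\cZ)$ such that
\begin{equation}\label{eq:galois}
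  \sigma\Bigl(\frac{S_{U,W}}{d_W}\Bigr)=\frac{S_{U,\hat\sigma W}}{d_{\hat\sigma W}},\qquad
  \sigma\Bigl(\frac{d_W^2}{\dim\cZ}\Bigr)=\frac{d_{\hat\sigma W}^2}{\dim\cZ},\qquad
  \sigma^2(\theta_W)=\theta_{\hat\sigma W}.
\end{equation}

\subsection{Centers of graded categories}\label{ss:center}

Let $\cC$ be graded by $\ZZ_N$. Then $\cZ=\bigoplus_i\cZ_i$ is graded by the degree of the underlying object. Let $\cY=\bigoplus_i\cY_i$ be the category of objects of $\cC$ equipped with a half-braiding against $\cC_0$. We use two results of \cite[Section~3]{GNN}.
\begin{enumerate}
\item $\cY$ is a braided $\ZZ_N$-crossed fusion category with $\cY_0=\cZ(\cC_0)$. If $g$ is the autoequivalence by which $1\in\ZZ_N$ acts, the crossed braiding is a natural isomorphism $Y\otimes Y'\to g^i(Y')\otimes Y$ for $Y\in\cY_i$ and $Y'\in\cY$.
\item Restriction of half-braidings identifies $\cZ$ with the equivariantization $\cY^{\ZZ_N}$. The braiding $c_{Y,Y'}$ of $\cZ$ is the crossed braiding followed by the equivariant structure $g^i(Y')\to Y'$.
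\end{enumerate}
Fix a primitive $N$-th root of unity $\zeta_N$. Let $\psi\in\cZ_0$ be the unit object of $\cC$ with the half-braiding that is $\zeta_N^i$ on $\cC_i$. Its twist is $1$, and its double braiding with an object of $\cZ_i$ is $\zeta_N^i$.

\subsection{Quadratic functions on finite abelian groups}

Let $P$ be a finite abelian group. A map $Q\colon P\to\mu_\infty$ is a \emph{quadratic function} with bicharacter $\beta$ if
\[
  Q(uv)\,Q(1)=Q(u)\,Q(v)\,\beta(u,v)\qquad(u,v\in P).
\]
It is a \emph{quadratic form} if moreover $Q(1)=1$ and $Q(u^{-1})=Q(u)$. We put
\[
  \gamma(Q)=\frac1{|P|}\sum_{u\in P}Q(u).
\]
Two classical facts will be used \cite[Chapter~5]{Sc}, \cite{Wa}. Every symmetric bicharacter is the bicharacter of a quadratic form. If $q$ is a quadratic form with non-degenerate bicharacter, then the phase of $\gamma(q)$ lies in $\mu_8$.

\begin{lemma}\label{lem:quad}
Let $Q$ be a quadratic function, and let $J$ be the radical of $\beta$.
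\begin{enumerate}
\item If $Q$ is constant on $J$, then $|\gamma(Q)|^2=|J|/|P|$. Otherwise $\gamma(Q)=0$.
\item If $\gamma(Q)\ne0$, then $Q$ has a value $z$ such that $\gamma(Q^l)\in z^l\mu_8\mathbb{R}_{\ge0}$ for all $l\in\ZZ$.
\item Let $P=P_p\times P'$, where $P_p$ is the Sylow subgroup for an odd prime $p$. Then $Q(uv)=Q_p(u)Q'(v)$ for $u\in P_p$ and $v\in P'$, where $Q_p$ and $Q'$ are quadratic functions whose values have $p$-power order and order prime to $p$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Q_0=Q/Q(1)$. Its restriction to $J$ is a character.

(a) We have $|P|^2|\gamma(Q)|^2=\sum_{u,v}Q(uv)/Q(v)=|P|\sum_{u\in J}Q_0(u)$.

(b) By (a), $Q$ factors through $P/J$, so we may assume $J=1$. Let $q$ be a quadratic form with bicharacter $\beta$. The character $q/Q_0$ equals $\beta(u_0,-)$ for some $u_0$. Then $Q(u_0u)=Q(u_0)q(u)$, and so $\gamma(Q^l)=Q(u_0)^l\gamma(q^l)$. By (a), either $\gamma(q^l)=0$ or $q^l$ comes from a non-degenerate form on a quotient of $P$.

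(c) If $u^j=1$, then $Q_0(u)^j\beta(u,u)^{j(j-1)/2}=1$. Thus $Q_0(u)^{2j}=1$, and $Q_0(u)^j=1$ if $j$ is odd. Since $\beta(P_p,P')=1$, it remains only to split $Q(1)$ into its $p$-part and its prime-to-$p$ part.
\end{proof}

In this notation, the formula of \cite[Theorem~3.3]{Sh} reads as follows. Suppose that $\chi(a,b)=\rho(a)\rho(b)/\rho(ab)$, and let $\kappa$ be the phase of $\gamma(\rho)$. Then $m\in\TY(A,\chi,\tau)$ satisfies
\begin{equation}\label{eq:TY}
  \nu_{2k}(m)=\sgn(\tau)^k\,\kappa^k\sqrt{|A|}\;\gamma(\rho^{-k}).
\end{equation}

\section{Indicators of ad-abelian categories}\label{sec:ind}

\subsection{Definition}

\begin{definition}
A fusion category $\cC$ is \emph{ad-abelian} if $\cC_\ad$ is pointed and the group $\Irr(\cC_\ad)$ is abelian.
\end{definition}

Equivalently, $\cC$ is graded by some finite group with trivial component $\Vect_A^\omega$ for some abelian $A$. Examples are the Tambara-Yamagami categories, the triality and $p$-ality categories of \cite{LS,LSZ}, and all nilpotent fusion categories of class two with commutative fusion rules. The property passes to fusion subcategories and to exterior products.

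Let $X$ be a simple object of index $N$ in an ad-abelian category. Its indicators can be computed in $\cC=\langle X\rangle$. We grade $\cC$ as in Lemma~\ref{lem:index} and put $A=\Irr(\cC_0)$. The first lemma does not use the commutativity of $A$.

\begin{lemma}\label{lem:mult}
\begin{enumerate}
\item Let $r\ge1$, and let $W\in\cC_r$ satisfy $a\otimes W\cong W\otimes a$ for all $a\in A$. Then $\dim\Hom(X^{\otimes r},W)=d_X^r\,d_W/|A|$.
\item The group $\{a\in A\mid a\otimes X\cong X\otimes a\}$ has order $d_X^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a_0\in A$. By Lemma~\ref{lem:index}, $a_0\subset X^{\otimes j}\otimes X^{*\otimes j}$ for some $j\ge1$. The object $X^{\otimes(j-1)}\otimes X^{*\otimes(j-1)}$ lies in $\cC_0$, so it has a summand $a_1\in A$ with $a_0\subset X\otimes a_1\otimes X^*$. Then the simple objects $a_0\otimes X$ and $X\otimes a_1$ are isomorphic. Continuing in this way, we obtain $a_0,a_1,\ldots\in A$ with
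\begin{equation}\label{eq:chain}
  a_i\otimes X\cong X\otimes a_{i+1}\quad(i\ge0),\qquad a_i=1\quad(i\ge j).
\end{equation}

(a) Put $f(a)=\dim\Hom(a\otimes X^{\otimes r},W)$. The assumption on $W$ gives $f(a)=\dim\Hom(X^{\otimes r}\otimes a,W)$. By \eqref{eq:chain}, $f(a_0)=f(a_r)=f(a_{2r})=\dots=f(1)$. Hence $f$ is constant. Since $W\otimes X^{*\otimes r}\in\cC_0$, the sum of the values of $f$ is $d_Wd_X^r$.

(b) If $Y\in\Irr(\cC_1)$, then $Y\otimes X^*$ contains some $a_0\in A$, so $Y\cong a_0\otimes X$. In particular $|\Irr(\cC_1)|=|A|/d_X^2$. By \eqref{eq:chain}, $a_i\otimes X$ is conjugate under $A$ to $a_{i+1}\otimes X$. Thus conjugation is transitive on $\Irr(\cC_1)$, and the group in question is the stabilizer of $X$.
\end{proof}

The center of $\Vect_A^\omega$ need not be pointed when $A$ is abelian. The next lemma shows that such cocycles cannot occur on $\langle X\rangle_\ad$. This is why we need no assumption on $\omega$.

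\begin{lemma}\label{lem:pointed}
The category $\cY_0=\cZ(\cC_0)$ is pointed. The forgetful homomorphism $\Irr(\cY_0)\to A$ is injective on the subgroup of elements fixed by $g$.
\end{lemma}
\begin{proof}
Let $L$ be the set of simple objects of $\cY_0$ whose underlying object is a multiple of $1$. We claim that
\begin{equation}\label{eq:core}
  g^i(\lambda)\in L\ \text{ for all $i$}\quad\Longrightarrow\quad\lambda\cong1.
\end{equation}
The object $\bigoplus_{i\in\ZZ_N}g^i(\lambda)$ has an equivariant structure, so its half-braiding extends to all of $\cC$. Its underlying object is a multiple of $1$, so its half-braiding with $X$ is given by a matrix $T$. Its half-braiding with any summand of $X^{\otimes j}$ is then given by $T^j$. Choose $j$ so that $X^{\otimes j}$ contains every element of $A$. Since $1\subset X^{\otimes j}$, the matrix $T^j$ is the identity. So the half-braiding is trivial on $\cC_0$, which proves \eqref{eq:core}.

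Let $U\in\Irr(\cY_0)$. As $A$ is abelian, the underlying object of $U$ is a multiple of a single element of $A$. Hence all simple summands of $U\otimes U^*$ lie in $L$. The same holds for each $g^i(U)$. By \eqref{eq:core}, $U\otimes U^*$ is a multiple of the unit object, so $U$ is invertible. The kernel of the forgetful homomorphism is $L$, and the second claim also follows from \eqref{eq:core}.
\end{proof}

We isolate the properties that the computation will use.

\begin{definition}
A \emph{uniform pair of degree $N$} consists of a $\ZZ_N$-graded fusion category $\cC$ with $\cZ(\cC_0)$ pointed and a non-zero object $V\in\cC_1$ such that
\[
  \dim\Hom_\cC(V,W)=d_Vd_W/\dim\cC_0\qquad\text{for all }W\in\cZ_1.
\]
\end{definition}

By Lemmas~\ref{lem:mult} and~\ref{lem:pointed}, $(\langle X\rangle,X)$ is a uniform pair of degree $N$. More generally, $X^{\otimes r}$ and the sum of the components $\cC_i$ with $i\in r\ZZ_N$ form a uniform pair of degree $N/\gcd(N,r)$.

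\subsection{Formula for simple objects}

Let $(\cC,V)$ be a uniform pair of degree $N$. Then $\cC_0$ is pointed and contains $V\otimes V^*$, so $d_V^2\in\ZZ$. Formula \eqref{eq:NS} becomes
\begin{equation}\label{eq:tau}
  \nu_n(V)=\frac{d_V}{N(\dim\cC_0)^2}\,\tau_n,\qquad\text{where}\quad
  \tau_n=\sum_{W\in\Irr(\cZ_1)}\theta_W^n\,d_W^2 .
\end{equation}

Let $P$ be the abelian group $\Irr(\cY_0)$. The double braiding is a non-degenerate symmetric bicharacter $b$ of $P$. We put
\[
  \Nm(u)=u\,g(u)\cdots g^{N-1}(u)\quad(u\in P),\qquad B=\Nm(P).
\]
The group $P$ acts transitively on $\Irr(\cY_1)$, because $Z^*\otimes Z'\in\cY_0$ for $Z,Z'\in\cY_1$.

Let $Z\in\Irr(\cY_1)$. The crossed braiding gives $1\subset Z\otimes Z^*\cong g(Z^*)\otimes Z$, so $g(Z)\cong Z$. Since $\ZZ_N$ is cyclic, $Z$ has exactly $N$ equivariant structures up to isomorphism, and every simple object of $\cZ_1$ arises in this way from a unique $Z$. If $W$ is one lift of $Z$, then the objects $W\otimes\psi^{\otimes i}$ are lifts with the distinct twists $\zeta_N^i\theta_W$, so they are all the lifts. Therefore
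\[
  \Theta(Z):=\theta_W^N
\]
depends only on $Z$. We fix $Z\in\Irr(\cY_1)$ and define
\[
  Q\colon P\to\mu_\infty,\qquad Q(u)=\Theta(Z\otimes u).
\]

\begin{lemma}\label{lem:Q}
$Q$ is a quadratic function with bicharacter $\beta(u,v)=b(\Nm(u),v)$. Moreover, $Q(g(u)u^{-1})=Q(1)$ for all $u\in P$.
\end{lemma}
\begin{proof}
The second claim follows from $Z\otimes u\cong g(u)\otimes Z\cong Z\otimes g(u)$.

For the first, we regard objects and morphisms of $\cZ$ as lying in $\cY$. We write $Y_y$ for the $y$-isotypic component of $Y$, where $y\in\Irr(\cY)$. If $Y\in\cZ_1$, then $\theta_Y^N$ acts on $Y_y$ as $\Theta(y)$. Put $M_{Y,Y'}=c_{Y',Y}c_{Y,Y'}$. We have $\theta_{Y\otimes Y'}=(\theta_Y\otimes\theta_{Y'})M_{Y,Y'}$, and the two factors commute. Hence, for $Y\in\cZ_1$ and $U\in\Irr(\cZ_0)$,
\begin{equation}\label{eq:mono}
  M_{Y,U}^N\ \text{ acts on }Y_y\otimes U_u\text{ as the scalar }\ \Theta(y\otimes u)\,\Theta(y)^{-1}\theta_U^{-N}.
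\end{equation}

Let $u,v\in P$. Choose a lift $W$ of $Z$, and choose $U,U'\in\Irr(\cZ_0)$ with $U_u\ne0$ and $U'_v\ne0$. The hexagon axioms give the following identity on $W\otimes U\otimes U'$:
\begin{equation}\label{eq:braid}
  (\id\otimes c_{U',U})\,M_{W\otimes U',U}\,(\id\otimes c_{U',U})^{-1}
  =(\id\otimes M_{U,U'})(M_{W,U}\otimes\id).
\end{equation}
We compute the $N$-th power of each side on $W\otimes U_u\otimes U'_v$. The braiding $c_{U',U}$ maps $U'_v\otimes U_u$ onto $U_u\otimes U'_v$. So, by \eqref{eq:mono}, the left side gives
\[
  Q(uv)\,Q(v)^{-1}\theta_U^{-N}.
\]
On the right side, $M_{W,U}$ maps $W\otimes U_x$ onto $W\otimes U_{g(x)}$ for each $x\in P$, by \S\ref{ss:center}(b). The map $M_{U,U'}$ acts on $U_x\otimes U'_v$ as $b(x,v)$. Using \eqref{eq:mono} again, the right side gives
\[
  \prod_{i=1}^N b(g^i(u),v)\cdot Q(u)\,Q(1)^{-1}\theta_U^{-N}.
\]
The equality of these two scalars is the first claim.
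\end{proof}

\begin{theorem}\label{thm:formula}
Let $(\cC,V)$ be a uniform pair of degree $N$; for example, let $V$ be a simple object of index $N$ in an ad-abelian category and $\cC=\langle V\rangle$. Then $\nu_n(V)=0$ if $N\nmid n$, and
\[
  \nu_{Nk}(V)=d_V\,\gamma(Q^k)=\frac{d_V}{|P|}\sum_{u\in P}Q(u)^k\qquad(k\ge1).
\]
\end{theorem}
\begin{proof}
If $N\nmid n$, then $\Hom(1,V^{\otimes n})=0$. The simple objects of $\cY_1$ form one $P$-orbit, so they have equal dimensions. The squares of these dimensions add up to $\dim\cY_0=(\dim\cC_0)^2$. Each of these objects has $N$ lifts. Hence $\tau_{Nk}=N(\dim\cC_0)^2\gamma(Q^k)$, and \eqref{eq:tau} applies.
\end{proof}

\subsection{Arithmetic properties}

We now come to the main theorem. The number $w(N,n)$ was defined in the introduction.

\begin{theorem}\label{thm:main}
Let $X$ be a simple object of index $N$ in an ad-abelian category, and let $P$, $Q$ and $B$ be attached to $(\langle X\rangle,X)$ as above. Then $B$ embeds in $A=\Irr(\langle X\rangle_\ad)$, and $s=d_X^2/|B|$ is an integer. For every $n=Nk$,
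\[
  \nu_n(X)=\sqrt{s\,|B[k]|}\cdot\xi\qquad\text{with}\quad\xi\in\mu_{w(N,n)}\cup\{0\}.
\]
We have $\xi=0$ if and only if some $u\in P$ satisfies $\Nm(u)^k=1$ and $Q(u)^k\ne Q(1)^k$.
\end{theorem}

For $m\in\TY(A,\chi,\tau)$ we have $N=2$ and $\nu_2(m)=\pm1$. Taking $k=1$ gives $s=1$, hence $B=A$. Since $w(2,2k)$ divides $8$, the theorem contains \eqref{eq:shimizu}.

We first prove a weaker statement. Until the proof of the theorem, $(\cC,V)$ is any uniform pair of degree $N$, and $n=Nk$.

\begin{proposition}\label{prop:weak}
$\nu_n(V)=d_V\sqrt{|B[k]|/|B|}\cdot\xi$ with $\xi\in\mu_\infty\cup\{0\}$. We have $\xi\ne0$ if and only if $Q^k$ is constant on $J_k=\{u\in P\mid\Nm(u)^k=1\}$.
\end{proposition}
\begin{proof}
Since $b$ is non-degenerate, $J_k$ is the radical of $\beta^k$. Its index in $P$ is $|B|/|B[k]|$. Apply Lemma~\ref{lem:quad}(a) and (b) to $Q^k$, and use Theorem~\ref{thm:formula}.
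\end{proof}

Assume that $\xi\ne0$, and let $\xi_p$ be its component of $p$-power order. We bound the order of $\xi_p$ for each prime $p$. The tool for $p\mid 2N$ is the next lemma, which holds for every $\ZZ_N$-graded fusion category of integer Frobenius-Perron dimension.

\begin{lemma}\label{lem:galois}
If an automorphism $\sigma$ of $\QQ(\mu_\infty)$ fixes $\zeta_N$, then $\sigma^2(\tau_n)=\tau_n$.
\end{lemma}
\begin{proof}
For $W\in\Irr(\cZ_i)$ we have $S_{\psi,W}/d_W=\zeta_N^{\pm i}$, where the sign depends only on the convention for $S$. By the first equation in \eqref{eq:galois}, $\hat\sigma$ preserves $\Irr(\cZ_1)$. By the second, it preserves the integers $d_W^2$. By the third, $\sigma^2$ permutes the terms of $\tau_n$.
\end{proof}

\begin{lemma}\label{lem:odd}
If $p$ is odd, then $\xi_p\in\mu_N$.
\end{lemma}
\begin{proof}
We begin with an observation that is valid for $p=2$ as well. For an integer $t$ prime to $p$, let $\sigma_t$ raise roots of unity of $p$-power order to the $t$-th power and fix those of order prime to $p$. The automorphism $\sigma_t^2$ fixes the square root of every rational number. Both $\tau_n$ and $\nu_n(V)$ are products of $\xi$ with such a square root. From Lemma~\ref{lem:galois} and from $\nu_n(V)\in\QQ(\mu_n)$ we get
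\begin{equation}\label{eq:t}
  \xi_p^{\,t^2-1}=1\qquad\text{if $t\equiv1\pmod N$ or $t^2\equiv1\pmod n$}.
\end{equation}
If $p\mid N$, take $t=1+N$. Then $t^2-1=N(N+2)$ and $p\nmid N+2$, so $\xi_p^N=1$.

Now let $p\nmid N$, and write $Q=Q_pQ'$ as in Lemma~\ref{lem:quad}(c). The Tate cohomology of $\ZZ_N$ with coefficients in $P_p$ vanishes. So the radical $P_p\cap\Ker(\Nm)$ of the bicharacter of $Q_p$ consists of the elements $g(u)u^{-1}$ with $u\in P_p$. By Lemma~\ref{lem:Q}, $Q_p$ is constant on it, and hence $\gamma(Q_p)\ne0$. Let $z$ be the value of $Q_p$ given by Lemma~\ref{lem:quad}(b).

Choose $l\ge1$ prime to $p$ with $(Q')^l=1$. Then $\nu_{Nl}(V)=d_V\gamma(Q_p^l)$. This is non-zero, since $\gamma(Q_p^l)$ is a Galois conjugate of $\gamma(Q_p)$. The square of its phase lies both in $z^{2l}\mu_4$ and in $\QQ(\mu_{Nl})$. That field contains no root of unity of order $p$, so $z=1$. Thus the phase of $\gamma(Q_p^k)$ lies in $\mu_8$. The phase of $\gamma((Q')^k)$ is a root of unity whose square lies in $\QQ(\mu_l)$. Since $\xi$ is the product of these two phases, $\xi_p=1$.
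\end{proof}

\begin{lemma}\label{lem:two}
$\xi_2\in\mu_{w(N,n)}$.
\end{lemma}
\begin{proof}
Let $h$ be $\lcm(8,2N)$ or $\lcm(8,n)$, and put $t=1+h/2$. Then $t^2-1=h(1+h/4)$, and $1+h/4$ is odd. In the first case $t\equiv1\pmod N$, and in the second $t^2\equiv1\pmod n$. By \eqref{eq:t}, $\xi_2^h=1$ in both cases. So the order of $\xi_2$ divides $\lcm(8,\gcd(n,2N))$. This is the claim when $4\mid n$.

Suppose that $4\nmid n$. Then $\QQ(\mu_n)$ contains $\xi^2$ but not $\sqrt{-1}$, so $\xi_2\in\mu_4$. Assume that $\xi_2=\pm\sqrt{-1}$. By Lemma~\ref{lem:odd}, the odd part of $\xi$ lies in $\QQ(\mu_n)$. Dividing $\nu_n(V)$ by it, we see that $\QQ(\mu_n)$ contains an imaginary quadratic field. The quadratic subfields of $\QQ(\mu_n)$ are generated by square roots of products of the numbers $(-1)^{(p-1)/2}p$, for odd primes $p\mid n$. Hence $n$ has a prime factor $p\equiv3\pmod4$, and $w(n)=4$.
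\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The elements of $B$ are fixed by $g$, so $B$ embeds in $A$ by Lemma~\ref{lem:pointed}. Being fixed by $g$, they also lift to $\cZ$, so their images in $A$ commute with $X$. By Lemma~\ref{lem:mult}(b), $|B|$ divides $d_X^2$. The remaining claims are Proposition~\ref{prop:weak} and Lemmas~\ref{lem:odd} and~\ref{lem:two}.
\end{proof}

The same arguments cover all powers of the rotation.

\begin{corollary}
Let $X$ be as in Theorem~\ref{thm:main}. Every non-zero $\nu_{n,r}(X)$ is the product of an element of $\mu_{\lcm(8,2N)}$ and the square root of a positive divisor of $d_X^{2\gcd(n,r)}$.
\end{corollary}
\begin{proof}
The number $\nu_{n,r}(X)$ is a Galois conjugate of $\nu_{n,\gcd(n,r)}(X)$, so we may assume $r\mid n$. Then $(E_X^{(n)})^r$ is the rotation of $n/r$ copies of $X^{\otimes r}$, and so $\nu_{n,r}(X)=\nu_{n/r}(X^{\otimes r})$. Apply Proposition~\ref{prop:weak} and Lemmas~\ref{lem:odd} and~\ref{lem:two} to the uniform pair of $X^{\otimes r}$, whose degree divides $N$. The number $|\nu_{n,r}(X)|^2$ is $d_X^{2r}$ divided by an integer. It is an algebraic integer, hence an integer.
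\end{proof}

When $\nu_N(X)\ne0$, the whole sequence of indicators reduces to that of a Tambara-Yamagami category, so that the evaluations in \cite{Sh,BJ} apply to it.

\begin{corollary}\label{cor:TY}
Let $X$ be as in Theorem~\ref{thm:main}. Suppose that $\nu_N(X)\neq0$, as is always the case if $\gcd(N,|A|)=1$, and let $\epsilon$ be its phase. Then $\chi(\Nm u,\Nm v)=b(\Nm u,v)$ is a non-degenerate symmetric bicharacter of $B$, and
\[
  \nu_{Nk}(X)=\sqrt s\,\epsilon^k\,\nu_{2k}(m),\qquad\text{where }m\in\TY(B,\chi,|B|^{-1/2}).
\]
\end{corollary}
\begin{proof}
If $N$ is prime to $|P|=|A|^2$, then $\Ker(\Nm)$ consists of the elements $g(u)u^{-1}$. In this case $\nu_N(X)\ne0$ by Lemma~\ref{lem:Q} and Proposition~\ref{prop:weak}.

If $\nu_N(X)\ne0$, then $Q$ factors through $P/\Ker(\Nm)\cong B$, where its bicharacter is the non-degenerate $\chi$. The function $\rho=Q(1)/Q$ on $B$ is as required for \eqref{eq:TY}, and $\nu_{Nk}(X)=\sqrt{s|B|}\,Q(1)^k\gamma(\rho^{-k})$. Taking $k=1$ gives $Q(1)=\epsilon\kappa$. Now compare with \eqref{eq:TY}.
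\end{proof}

In the situation of this corollary, $\xi\in\mu_{\lcm(8,N)}$. We shall see that $\xi$ can have order $2N$ when $8\mid N$. So the reduction to Tambara-Yamagami categories is not possible in general.

\section{Realization of the roots of unity}\label{sec:optimal}

The aim of this section is the converse of the bound in Theorem~\ref{thm:main}. We omit $N=1$, since the unit object is the only simple object of index one in an ad-abelian category.

\begin{theorem}\label{thm:optimal}
Let $N\ge2$, let $n$ be a multiple of $N$, and let $\xi\in\mu_{w(N,n)}$. Then some ad-abelian category has a simple object $X$ of index $N$ such that $\nu_n(X)$ is non-zero with phase $\xi$.
\end{theorem}

For $N\ge3$ our examples are group-theoretical. By \cite[Proposition~7.1]{NS3}, the simple object $y$ of $\cV=\Vect_G^\omega$, with $\omega$ normalized, has
\begin{equation}\label{eq:pointed}
  \nu_n(y)=\delta_{y^n,1}\prod_{j=1}^{n-1}\omega(y,y^j,y).
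\end{equation}
For $\eta\in\mu_n$, let $\omega_\eta(x,y,z)=\eta^{x\lfloor(y+z)/n\rfloor}$, with $0\le x,y,z<n$, be the standard cocycle on $\ZZ_n$. It gives $\nu_n(x)=\eta^{x^2}$. We also note that
\begin{equation}\label{eq:inflation}
  \text{the inflation }H^3(\ZZ_l,\CC^\times)\to H^3(\ZZ_{l^2},\CC^\times)\text{ is zero}.
\end{equation}
Indeed, $H^4(\ZZ_l,\ZZ)$ is generated by the square of a class of degree two, and this class inflates to $l$ times a class of order $l^2$.

Let $H$ be a subgroup of $G$ on which $\omega$ is a coboundary. A trivialization makes $\Lambda=\bigoplus_{h\in H}h$ an algebra in $\cV$, and its bimodules form a fusion category ${}_\Lambda\cV_\Lambda$ of dimension $|G|$. Suppose that $G_0$ is a normal subgroup containing $H$. Then ${}_\Lambda\cV_\Lambda$ is graded by $G/G_0$, and its trivial component consists of the bimodules in $\Vect_{G_0}^\omega$. General formulae for indicators in such categories are due to Schauenburg \cite{Sch2}. We need only the following case.

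\begin{lemma}\label{lem:free}
Let $x\in G$ satisfy $H\cap xHx^{-1}=1$. Then the bimodule $X=\Lambda\otimes x\otimes\Lambda$ is simple. Its $j$-th power contains the unit object if and only if $1\in(Hx)^j$, and
\[
  \nu_n(X)=\sum_{y\in Hx}\nu_n(y).
\]
\end{lemma}
\begin{proof}
Bimodule maps from $\Lambda\otimes Y\otimes\Lambda$ correspond to maps from $Y$ in $\cV$. Thus $\dim\End(X)=|H\cap xHx^{-1}|=1$. The second claim follows by taking $Y=x\otimes\Lambda\otimes\dots\otimes\Lambda\otimes x$. By \cite{Sch1}, $W\mapsto\Lambda\otimes W$ is a braided equivalence from $\cZ(\cV)$ to $\cZ({}_\Lambda\cV_\Lambda)$. It preserves dimensions and twists. The multiplicity of $X$ in $\Lambda\otimes W$ is
\[
  \dim\Hom_\cV(x,\Lambda\otimes W)=\sum_{y\in Hx}\dim\Hom_\cV(y,W).
\]
Now apply \eqref{eq:NS} to both categories.
\end{proof}

\begin{lemma}\label{lem:construct}
Let $N\ge3$ and $n=Nk$. Let $\Gamma$ be a finite abelian group with a normalized $3$-cocycle $\omega$, and let $\deg\colon\Gamma\to\ZZ_N$ be a surjective homomorphism with cyclic kernel. Then some ad-abelian category has a simple object $X$ of index $N$, with $1\subset X^{\otimes N}$, such that $\nu_n(X)$ is a positive multiple of $\sum_{\deg y=1}\nu_n(y)$.
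\end{lemma}
\begin{proof}
Let the kernel $\Gamma_0$ have order $l$ and generator $z$. Put $R=\ZZ_{l^2}$, and let $M$ be the free $R[t]/(t^N-1)$-module on $e_1$ and $e_2$. Let $y\in\Gamma$ act on $M$ by $t^{\deg y}$. Put $G=M\rtimes\Gamma$ and $G_0=M\times\Gamma_0$, and inflate $\omega$ to $G$. Define
\[
  e_3=(1-t)e_1+(t-t^2)e_2,\qquad
  H=\{(c_1e_1+c_2e_2+c_3e_3,\ z^{c_3})\mid c_i\in R\}\subset G_0.
\]
By \eqref{eq:inflation}, $\omega$ is a coboundary on $H$. So we have a $\ZZ_N$-graded category $\cC={}_\Lambda\cV_\Lambda$. The center of $\cC_0$ is that of $\Vect_M\boxtimes\Vect_{\Gamma_0}^\omega$, which is pointed since $\Gamma_0$ is cyclic. The forgetful functor from the center is surjective, so $\cC_0$ is pointed with abelian group. Thus $\cC$ is ad-abelian.

Choose $x\in\Gamma$ of degree $1$. The vectors $e_1,e_2,e_3,te_1,te_2,te_3$ are linearly independent over $R$, as one sees by looking first at the coefficient of $t^2e_1$ and then at that of $t^2e_2$. Hence $H\cap xHx^{-1}=1$, and Lemma~\ref{lem:free} gives a simple object $X\in\cC_1$. The product of the subgroups $x^iHx^{-i}$, $0\le i<N$, contains $M$ and therefore $z$. So $(Hx)^N=G_0x^N=G_0$. It follows that $1\subset X^{\otimes N}$ and that $X$ has index $N$.

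Put $\Phi=1+t+\dots+t^{N-1}$, so that $\Phi e_3=0$. The element of $Hx$ with parameters $c_1,c_2,c_3$ has $n$-th power
\[
  \bigl(k\Phi\cdot(c_1e_1+c_2e_2),\ (z^{c_3}x)^n\bigr).
\]
This is trivial exactly when $kc_1=kc_2=0$ and $(z^{c_3}x)^n=1$. By Lemma~\ref{lem:free} and \eqref{eq:pointed}, $\nu_n(X)=l\,|R[k]|^2\sum_{\deg y=1}\nu_n(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Consider the simple objects $X$ of ad-abelian categories that have index $N$ and satisfy $1\subset X^{\otimes N}$ and $\nu_n(X)\ne0$. This class is closed under $\boxtimes$, and $\nu_n(X\boxtimes X')=\nu_n(X)\nu_n(X')$. It is therefore enough to realize generators of $\mu_{w(N,n)}$ as phases within this class.

Let $N\ge3$. First apply Lemma~\ref{lem:construct} to the reduction $\ZZ_n\to\ZZ_N$ and $\omega_\eta$. Take $\eta$ of order $\gcd(n,2N)$ if $N$ is even, and of order $N$ if $N$ is odd. Then $\eta^{y^2}=\eta$ whenever $y\equiv1\pmod N$, so we obtain the phase $\eta$.

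Next apply the lemma to the projection $\ZZ_n\times\ZZ_N\to\ZZ_N$, with $\omega_\eta$ on the first factor. We obtain the phase of $\sum_{y\in\ZZ_n}\eta^{y^2}$. If $4\mid n$, then $\eta=\sqrt{-1}$ gives a primitive eighth root of unity. If a prime $p\equiv3\pmod4$ divides $n$, then any $\eta$ of order $p$ gives $\pm\sqrt{-1}$. If neither holds, then $n\ge3$ has a prime factor $p\equiv1\pmod4$, and a suitable $\eta$ of order $p$ gives $-1$. In each case we have a generator of $\mu_{w(n)}$. Together with the previous phase, it generates $\mu_{w(N,n)}$.

Let $N=2$ and $n=2k$. We use \eqref{eq:TY}. If $k$ is even, take $A=\ZZ_{2k}$ and the quadratic form $\rho(y)=\exp(\pi\sqrt{-1}\,y^2/2k)$. Then $\kappa^k\in\mu_4$ and $\gamma(\rho^{-k})=(1-\sqrt{-1})/2$, so the phase is a primitive eighth root of unity. If $k$ is odd, then $A=1$ and $\tau=-1$ give $-1$. If moreover a prime $p\equiv3\pmod4$ divides $k$, take a non-degenerate quadratic form $\rho$ on $\ZZ_p$. Then $\rho^{-k}=1$ and $\kappa^k=\pm\sqrt{-1}$.
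\end{proof}

\section{Categories with non-abelian adjoint group}\label{sec:counter}

Suppose only that $\cC_\ad$ is pointed, and let $X$ be simple of index $N$. Lemma~\ref{lem:mult}, formula \eqref{eq:tau} and Lemma~\ref{lem:galois} remain valid for $\langle X\rangle$. Hence $\sigma^2$ fixes $\nu_n(X)$ whenever $\sigma$ fixes $\zeta_N$. In other words, all indicators of $X$ lie in a compositum of quadratic extensions of $\QQ(\mu_N)$. Theorem~\ref{thm:main} itself, however, fails.

\begin{theorem}\label{thm:counter}
There are a fusion category $\cC$ with $\cC_\ad$ pointed and a simple object $X\in\cC$ with $\nu_{12}(X)=3^8(2+\sqrt{-3})$. The phase of this number is not a root of unity.
\end{theorem}
\begin{proof}
Let $\zeta=(-1+\sqrt{-3})/2$ and $R=\ZZ[\zeta]/(9)$. Let $\varepsilon\colon R\to\ZZ_3$ be the ring homomorphism with $\varepsilon(\zeta)=1$. For $a,b\in R$ put $\langle a,b\rangle=\Tr(a\bar b/\sqrt{-3})\bmod3$, computed with lifts to $\ZZ[\zeta]$. Let $F_0=R\times R\times\ZZ_3$ with the product
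\[
  (a,b,c)(a',b',c')=(a+a',\ b+b',\ c+c'+\langle a,b'\rangle).
\]
The subgroups $H_1=\{(a,0,c)\}$ and $H_2=\{(0,b,c)\}$ are abelian and normal, of order $3^5$. Let $F=F_0\rtimes\langle\alpha\rangle$, where $\alpha$ has order three and acts by $(a,b,c)\mapsto(\zeta a,\zeta b,c)$. Since $\sum_{0\le i<j\le2}\zeta^{i-j}=\zeta\sqrt{-3}$, we have
\begin{equation}\label{eq:cube}
  \bigl((a,b,c)\alpha\bigr)^3=\bigl(0,0,\Tr(\zeta a\bar b)\bigr)=\bigl(0,0,2\varepsilon(a)\varepsilon(b)\bigr).
\end{equation}
The map $\phi\colon F\to\ZZ_3$, $(a,b,c)\alpha^i\mapsto\varepsilon(a)$, is a homomorphism. Its restriction to $F_0$ lifts to $\ZZ_9$, because $R$ is a free $\ZZ_9$-module.

Let $G=F^4\rtimes\langle\pi\rangle$, where $\pi$ is the cyclic shift of order four, and let $G_0=F_0^4$. Let $\omega$ be the pull-back of $\omega_\zeta$ along the homomorphism
\[
  G\to\ZZ_3,\qquad(f_1,f_2,f_3,f_4)\pi^i\mapsto\textstyle\sum_j\phi(f_j).
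\]
By \eqref{eq:inflation}, we may identify $\Vect_{G_0}^\omega$ with $\Vect_{G_0}$. Let $\Lambda\in\Vect_{G_0}$ be the group algebra of $H=H_1\times1\times H_2\times1$, and put $\cC={}_\Lambda(\Vect_G^\omega)_\Lambda$.

The subgroup $H$ is abelian and normal in $G_0$. So a simple $\Lambda$-bimodule in $\Vect_{G_0}$ is given by a coset of $H$ and a linear character of $H$, and it is invertible. These bimodules form the trivial component of a grading of $\cC$. Hence $\cC_\ad$ is pointed.

Let $x=(1,1,\alpha,1)\pi$. Then $xHx^{-1}$ lies in the second and fourth factors, so Lemma~\ref{lem:free} gives a simple object $X$. The elements of $Hx$ are
\[
  y=(h_1,1,h_2\alpha,1)\pi,\qquad h_1=(a,0,c),\quad h_2=(0,b,c').
\]
Each entry of $y^4$ is conjugate to $h_1h_2\alpha$. By \eqref{eq:cube}, $y^{12}=1$ if and only if $\varepsilon(a)\varepsilon(b)=0$. In that case \eqref{eq:pointed} gives $\nu_{12}(y)=\zeta^{4\varepsilon(a)^2}=\zeta^{\varepsilon(a)^2}$. Each pair $(\varepsilon(a),\varepsilon(b))$ occurs $3^8$ times. Therefore
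\[
  \nu_{12}(X)=3^8(3+2\zeta)=3^8(2+\sqrt{-3}).
\]
The square of the phase is $(1+4\sqrt{-3})/7$. Its trace is $2/7$, so it is not an algebraic integer.
\end{proof}

\begin{remark}
Nor can one keep commutative fusion rules and allow class three. By Theorem~\ref{thm:main}, a non-zero $|\nu_n(X)|^2$ divides $d_X^2$ in an ad-abelian category. Let $M=\ZZ[\zeta]/(1-\zeta)^3$, and consider the group $M\rtimes\langle\zeta\rangle$, which has order $81$ and class three. Let $X$ be the irreducible representation induced from a character of $M$ of order nine. The $54$ elements outside $M$ have order three, and the elements of $M$ contribute zero in total to $\sum_y\Tr_X(y^3)$. So $\nu_3(X)=54\cdot3/81=2$, whereas $d_X=3$.
\end{remark}

\end{document}
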